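\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}

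\begin{document}

\title[Gaps for generic periodic magnetic fields]
{Infinitely many gaps at every spectral edge of a generic periodic
magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $\Z^d$-periodic Riemannian manifold with $d\geq2$ and
$H^1(M,\R)=0$. We prove that, for a Baire generic periodic magnetic field,
the magnetic Schr\"odinger operator on $M$ has infinitely many gaps in every
neighborhood of every spectral edge. Thus the boundary of its spectrum is a
Cantor set. The dimension is arbitrary, and neither magnetic wells nor a
semiclassical limit are needed. The same holds in $\R^n$, $n\geq2$, for a
generic constant field and a generic periodic potential.
\end{abstract}
\maketitle

\section{Introduction}
Consider a connected Riemannian manifold $M$ of dimension $n\geq2$ on which
$\Gamma=\Z^d$, $d\geq2$, acts by isometries, freely, properly discontinuously
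and with compact quotient $X$. We require $H^1(M,\R)=0$. The basic example is
$\R^n$ with a lattice of translations. Let $\cB$ be the Fr\'echet space of
smooth real $\Gamma$-invariant exact $2$-forms on $M$. Given
${\bf B}=d{\bf A}\in\cB$, a smooth real $\Gamma$-invariant function $V$ and
$h>0$, we study the self-adjoint operator
\[
H^h=(ih\,d+{\bf A})^*(ih\,d+{\bf A})+V
\]
in $L^2(M)$. A \emph{gap} is a bounded component of $\R\setminus\sigma(H^h)$.
An \emph{edge} is either the bottom of the spectrum or an endpoint of a gap.

Let $V=0$, and let $b_0$ be the minimum of the field intensity
${\rm Tr}^+B$. Helffer and Kordyukov \cite{HK} proved that, if the intensity
has a periodic array of wells and satisfies a mild non-constancy condition,
then the number of gaps in $[0,h(b_0+\epsilon_0)]$ tends to infinity as
$h\to0$. At a given $h$ their theorem provides finitely many gaps. When the
flux is rational one cannot expect more, because the spectrum is then a
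locally finite union of bands \cite{BSu}. We show that band structure is
exceptional, in every dimension.

\begin{thm}\label{t:main}
Fix $h$ and $V$. For ${\bf B}$ in a residual subset of $\cB$, every
neighborhood of every edge of $\sigma(H^h)$ contains infinitely many gaps.
In particular, the boundary of $\sigma(H^h)$ is a Cantor set: it is
non-empty, closed, nowhere dense and has no isolated points.
\end{thm}

The second theorem concerns the Bloch electron in a homogeneous field.

\begin{thm}\label{t:bloch}
Let $\Gamma$ be a lattice in Euclidean space $\R^n$, $n\geq2$, and fix $h$.
The conclusion of Theorem~\ref{t:main} holds for a residual set of pairs
$({\bf B},V)\in\Lambda^2\R^n\times C^\infty(\R^n/\Gamma,\R)$.
\end{thm}

For the semiclassical family of \cite{HK} we obtain the following.

\begin{cor}\label{c:h}
Let $V=0$. For ${\bf B}$ in a residual subset of $\cB$, the conclusion of
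Theorem~\ref{t:main} holds for a residual set of $h>0$. Given
$\epsilon_0>0$, the interval $[0,h(b_0+\epsilon_0)]$ contains infinitely
many gaps for all sufficiently small $h$ in this set.
\end{cor}

The proof moves the multi-well picture of \cite{HK} from position space to
momentum space. We first show that, at any rational flux, a generic edge is
a non-degenerate extremum of one simple band. The copies of this extremum
form a lattice of wells in momentum space, and a small change of the flux
plays the role of Planck's constant. When $d$ is even, the wells have
discrete Landau levels and a gap opens above the first one.

When $d$ is odd, a direction of free motion remains and there is no such
gap. We then tilt the added field, so that tunneling between the wells
becomes a quasi-periodic potential along the free direction. This potential
is $O(\eps^\infty)$ for an added field of size $\eps^2$, and we have no lower
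bound for it. The main point is that none is needed. We prove only that it
is not constant. We then choose the tilt by the intermediate value theorem,
so that its largest Fourier coefficient opens a gap.

The theorems fail for $d=1$, and they fail on the dense set of rational
fluxes. We do not prove that the whole spectrum is nowhere dense, and we say
nothing about Lebesgue-almost every flux. The intervals found in the spectra
of multi-frequency quasi-periodic operators \cite{GSV} suggest that the first
question is delicate for $d\geq3$.

We now describe earlier work. Refinements of \cite{HK}, all giving a large
finite number of gaps, are surveyed in \cite{HK2}. For the almost Mathieu
operator, Bellissard and Simon \cite{BSi} obtained generic Cantor spectrum
from rational approximations and Baire's theorem, a scheme that we also use.
Avila and Jitomirskaya \cite{AJ} settled that problem at every irrational
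flux. Helffer and Sj\"ostrand \cite{HS3,HS4} treated Harper's operator, and
certain planar Schr\"odinger operators in asymptotic regimes, for fluxes with
large partial quotients. For gauge-periodic elliptic operators, Gruber
\cite{Gr} showed under a $C^*$-algebraic hypothesis that Cantor spectrum is
dense in the norm resolvent topology. His approximating operators need not
be differential operators.

Landau levels at a band edge near a rational flux appear in \cite{HS2,RB},
and for weak fields in the plane in \cite{CHP}. Section~\ref{s:wells} is a
version of this mechanism. In three dimensions, gaps have been predicted and
computed in the physics literature \cite{Ha,KA,BDG}, where their relation to
the direction of the field and to tunneling was recognized. We know of no
earlier theorem giving infinitely many gaps for a generic differential
operator of the above form, in any dimension.

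For $-\Delta+V$ without a magnetic field, generic simplicity of the edges is
due to Klopp and Ralston \cite{KR}, and generic non-degeneracy to Tao and
Yang \cite{TY}. At rational flux the Bloch functions are vector valued, and
we need another argument. It rests on the idea, due to Wendl \cite{We} and
applied to Laplace-type operators in \cite{MS}, that quadratic relations
between solutions are generically absent.

\section{Proof of the main theorems}\label{s:main}
After division by $h^2$ we may take $h=1$, and we write $H=H^1$. Fix a smooth
map $\varphi:M\to\R^d$ with $\varphi(\gamma x)=\varphi(x)+\gamma$, linear in
the case of Theorem~\ref{t:bloch}. For an antisymmetric bilinear form
$\theta$ on $\R^d$, called the flux, put
${\bf A}_\theta=\frac12\theta(\varphi,d\varphi)$.

Every ${\bf B}\in\cB$ equals $d({\bf A}_\theta+{\bf a})$ with ${\bf a}$
invariant. Indeed, $\gamma^*{\bf A}-{\bf A}=df_\gamma$, and the coboundary of
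$f$ is a real $2$-cocycle on $\Gamma$. Subtracting a suitable
${\bf A}_\theta$ makes its class zero, and a partition of unity then gives an
invariant gauge. The map $(\theta,{\bf a})\mapsto{\bf B}$ is open by the open
mapping theorem. So we may take ${\bf A}={\bf A}_\theta+{\bf a}$ and work with
parameters $(\theta,p)$, in one of two cases:
\begin{itemize}
\item[(M)] $p={\bf a}$, and $V$ is fixed;
\item[(E)] $p=V$, $M=\R^n$, ${\bf a}=0$ and $\theta\neq0$.
\end{itemize}
Let $\cP$ be the separable Fr\'echet space of all $p$. The magnetic
translations
$(T_\gamma u)(x)=e^{i\theta(\gamma,\varphi(x))/2}u(\gamma^{-1}x)$ commute
with $H=H_{\theta,p}$, and
$T_\gamma T_{\gamma'}=e^{i\theta(\gamma,\gamma')/2}T_{\gamma+\gamma'}$.

\begin{lem}\label{l:cont}
If $(\theta_j,p_j)\to(\theta,p)$, then
$\sigma(H_{\theta_j,p_j})\to\sigma(H_{\theta,p})$ in the local Hausdorff
sense.
\end{lem}

\begin{proof}
Cut an approximate eigenfunction by a quadratic partition of unity of scale
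$L$ in the variable $\varphi$. One of the pieces, after a magnetic
translation, is supported in $\{|\varphi|\leq CL\}$ and is an approximate
eigenfunction with error $C/L$. Here $C$ is locally uniform in the energy
and the parameters. On that compact set the coefficients converge in
$C^\infty$. Let $j\to\infty$ and then $L\to\infty$.
\end{proof}

Let $r\in\R\setminus\sigma(H)$ and $R=(H-r)^{-1}$. Fix a relatively compact
fundamental domain $\cF$ and put $b_\gamma=1_\cF RT_\gamma1_\cF$. By the
Combes--Thomas estimate, $\|b_\gamma\|=O(e^{-c|\gamma|})$. The operator
$H_{\theta',p}-H_{\theta,p}$ is of first order, with coefficients growing at
most quadratically in $\varphi$. The resolvent identity in exponentially
weighted spaces therefore shows that $b_\gamma$ is smooth in $\theta$, and
that each derivative is $O(e^{-c|\gamma|})$, locally uniformly in $\theta$.

A \emph{$\theta$-representation} is a family of unitaries with
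$S_\gamma S_{\gamma'}=e^{-i\theta(\gamma,\gamma')/2}S_{\gamma+\gamma'}$. Put
\[
R[S]=\sum_\gamma S_\gamma\otimes b_\gamma,\qquad
S^k_\gamma=e^{ik\cdot\gamma}S_\gamma\quad(k\in\R^d).
\]
The decomposition $u=\sum T_\gamma u_\gamma$, $u_\gamma\in L^2(\cF)$,
identifies $R$ with $R[S^{\rm reg}]$, where
$(S^{\rm reg}_\delta g)(\gamma)=e^{-i\theta(\gamma,\delta)/2}g(\gamma+\delta)$.
For any $S$, Fourier series identify the direct integral of the $S^k$ with
$g\mapsto S_\delta g(\cdot+\delta)$. The unitary
$g(\gamma)\mapsto S_\gamma g(\gamma)$ turns this into a multiple of
$S^{\rm reg}$. Since $R[S^k]$ is norm continuous and periodic in $k$,
\begin{equation}\label{e:fell}
\sigma(R)=\bigcup_k\sigma(R[S^k]).
\end{equation}
The same holds for any self-adjoint, absolutely convergent series of this
form.

Call $\theta$ \emph{rational} if $\theta(\Gamma,\Gamma)\subset2\pi\Q$. Then
$\Gamma_\theta=\{\gamma:\theta(\gamma,\Gamma)\subset2\pi\Z\}$ has finite
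index, and there is an irreducible $\theta$-representation $\pi$ on some
$\C^N$. It is scalar on $\Gamma_\theta$. The representations $\pi^k$ and
$\pi$ are equivalent exactly when $k$ lies in the lattice
$\cL=2\pi\Z^d+\theta\Z^d$ dual to $\Gamma_\theta$. Moreover
$R[\pi^k]=(H(k)-r)^{-1}$, where $H(k)$ is $H$ acting on functions
$U:M\to\C^N$ with $T_\gamma^*U=e^{ik\cdot\gamma}\pi_\gamma U$. This is an
elliptic operator on a vector bundle over $X$.

Let $E_+(r)$ and $E_-(r)$ be the points of $\sigma(H)$ nearest to $r$ on the
right and on the left, when they exist. For rational $\theta$, such an edge
is \emph{regular} if it is an eigenvalue of $H(k)$ only for $k$ in one coset
of $\cL$, this eigenvalue is simple, and its Hessian in $k$ is
non-degenerate. The next two theorems are proved in Section~\ref{s:reg} and
in Sections~\ref{s:wells} and \ref{s:odd}.

\begin{thm}\label{t:reg}
Fix a rational $\theta$, a number $r$ and a sign. The set of $p\in\cP$ for
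which $r\notin\sigma(H)$ and $E_\pm(r)$ exists but is not regular is meagre.
\end{thm}

\begin{thm}\label{t:open}
Fix $p$, a rational $\theta_0$, a number $r\notin\sigma(H_{\theta_0,p})$ and
a sign. Assume that $E_\pm(r)$ exists and is regular for every rational
$\theta$ near $\theta_0$, and let $E$ be its value at $\theta_0$. Then there
are $\theta_j\to\theta_0$ and $r_j\to E$ such that
$r_j\notin\sigma(H_{\theta_j,p})$ and $H_{\theta_j,p}$ has spectrum between
$r$ and $r_j$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:bloch}]
Fix $r\in\Q$ and a sign. Let $\cO$ be the set of $(\theta,p)$ for which
$r\notin\sigma(H)$ and $E_\pm(r)$ exists. Let $\cO_l\subset\cO$ be the set
where $H$ has a gap whose closure lies within distance less than $1/l$ of
$E_\pm(r)$, on the side away from $r$. Both sets are open by
Lemma~\ref{l:cont}.

We claim that $\cO_l$ is dense in $\cO$. By Theorem~\ref{t:reg}, any
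non-empty open subset of $\cO$ contains a point $(\theta_0,p)$ to which
Theorem~\ref{t:open} applies. Since $E$ is regular, $\sigma(H_{\theta_0,p})$
contains a non-trivial interval with endpoint $E$. By Lemma~\ref{l:cont},
for large $j$ the operator $H_{\theta_j,p}$ has spectrum beyond $r_j$ and
within $1/(2l)$ of $E$. Thus $r_j$ lies in a gap, and
$(\theta_j,p)\in\cO_l$.

The intersection, over all $r$, $l$ and both signs, of the open dense sets
$\cO_l\cup\overline{\cO}^{\,c}$ is residual. Every edge is of the form
$E_\pm(r)$ with $r\in\Q$, so on this intersection every edge is a limit of
infinitely many gaps. Finally, the boundary of the spectrum is the closure of
the set of edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:h}]
The map $({\bf B},h)\mapsto{\bf B}/h$ is continuous and open, so the first
assertion follows from the Kuratowski--Ulam theorem. The rank of $B$ is
locally constant on a dense open set. At any point $x$ of that set, the
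quasimodes of \cite[Theorem 2.2]{HM} give
$\inf\sigma(H^h)\leq h\,{\rm Tr}^+B(x)+O(h^{4/3})$. Hence the lowest edge is
below $h(b_0+\epsilon_0)$ for small $h$.
\end{proof}

\section{Generic regularity of the edges}\label{s:reg}
In this section $\theta$ is fixed and rational, and $\Pi=i\,d+{\bf A}$.

\subsection{Densities and currents}
For a finite sum $\cK(x,y)=\sum\pm\overline{u_l(x)}u_l(y)$, where
$(H-E)u_l=0$ on $M$, define the density and the current by
\[
\rho=\sum\pm|u_l|^2,\qquad J=\sum\pm\Re(\bar u_l\,\Pi u_l).
\]
The components of an eigenfunction $U$ of $H(k)$, normalized in $L^2(\cF)$,
define such a kernel $\cK_U$ with all signs positive. Under a variation of
the coefficients,
\begin{equation}\label{e:FH}
\langle\delta H\,U,U\rangle=\int_X(2\,\delta{\bf a}\cdot J_U+\delta V\rho_U).
\end{equation}
We need kernels of two types:
\begin{itemize}
\item[(I)] $\cK_U-\cK_{U'}$, where $U$ and $U'$ are eigenfunctions of $H(k)$
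and $H(k')$ with the same eigenvalue;
\item[(II)] $v\cdot\partial_k\cK_{U_k}$, $v\neq0$, at a critical point of a
simple eigenvalue with eigenfunction $U_k$.
\end{itemize}
A kernel of type (II) has the required form, because $v\cdot\partial_kU_k$
solves the same equation as $U_k$. It is never zero: for
$\gamma\in\Gamma_\theta$, replacing $y$ by $\gamma y$ multiplies $\cK_{U_k}$
by $e^{ik\cdot\gamma}$ times a factor independent of $k$.

The values of an eigenfunction span a $\pi$-invariant space, hence all of
$\C^N$. If a kernel of type (I) is zero, then $U'=gU$ for a constant unitary
$g$ which intertwines $\pi^k$ and $\pi^{k'}$. Thus $k'-k\in\cL$, and $U'$ is
a multiple of $U$ if $k'=k$.

\begin{prop}\label{p:petri}
For $p$ outside a meagre set, every non-zero kernel of type (I) or (II) has
$J\not\equiv0$ in case (M), and $\rho\not\equiv0$ in case (E).
\end{prop}

\begin{proof}
Fix a ball $\cD\subset M$ which projects injectively to $X$.

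\emph{Step 1: transversality.}
Let $\Psi(p,\upsilon)$ be a smooth map with values in vector functions on
$\cD$, where $p$ varies in an open subset of $\cP$ and $\upsilon$ in a
manifold of finite dimension $l$. We claim that the set of $p$ such that
$\Psi(p,\upsilon)=0$ at some $\upsilon$ where $\partial_p\Psi$ has infinite
rank is meagre.

Near such a zero choose $l+1$ directions $p_i$ and $l+1$ linear functionals
such that the resulting map $\Psi'$ to $\R^{l+1}$ has invertible derivative
along the $p_i$. Restrict $\upsilon$ to a small compact neighborhood. By the
implicit function theorem, for nearby $p$ the small $t$ with
$\Psi'(p+\sum t_ip_i,\upsilon)=0$ lie in the image of a smooth map of
$\upsilon$, which is a null set. So the zero set projects locally to a closed
nowhere dense set. Countably many neighborhoods suffice.

\emph{Step 2: linearization.}
The kernels of both types are contained in countably many smooth families
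$\cK(p,\upsilon)$. For type (II) take $\upsilon=(k,v)$. For type (I) take
$\upsilon=(k,c,k',c')$, where $U$ is the normalized image of $c$ under the
Riesz projection of a cluster of eigenvalues, and $c$ varies in a fixed
finite-dimensional space; similarly for $U'$.

Let $\sG$ be a self-adjoint parametrix of $H-E$ in $\cD$. There the reduced
resolvents of $H(k)$ and $H(k')$ differ from $\sG$ by smoothing operators.
For variations supported in $\cD$, first order perturbation theory gives
$\delta u_l=-\sG\,\delta H u_l$, modulo smoothing and finite rank operators
acting on $\delta p$. For type (II) this follows by differentiation in $k$,
since the eigenvalue is stationary. With the same proviso,
\begin{align*}
\delta\rho&=-2\Re\sum\pm\bar u_l\,\sG\,\delta Hu_l,\\
\delta J&=\rho\,\delta{\bf a}
-\Re\sum\pm(\bar u_l\Pi+\overline{\Pi u_l})\,\sG\,\delta Hu_l.
\end{align*}
We use only variations $\delta{\bf a}=d^*\beta$. Then
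$\delta H=2\delta{\bf a}\cdot\Pi+\delta V$, and symbols are evaluated on
$\delta{\bf a}\perp\xi$. The operators just written are pseudodifferential,
and a non-zero principal symbol implies infinite rank.

\emph{Step 3: symbols.}
Let $\cK\neq0$. By strong unique continuation \cite{Ar}, linearly independent
solutions have linearly independent Taylor series. So $\cK$ does not vanish
to infinite order on the diagonal. In coordinates on $\cD$ we can thus write
\[
\cK(x,y)=\kappa_x(y-x)+O(|y-x|^{j+1}),
\]
where $\kappa_x$ is a homogeneous polynomial of degree $j$ which is non-zero
for some $x$. The equation in $y$ shows that $\kappa=\kappa_x$ is harmonic
for the metric at $x$. Since $\cK(y,x)=\overline{\cK(x,y)}$, it is real for
even $j$ and purely imaginary for odd $j$. Note that $j=0$ exactly when
$\rho\not\equiv0$ in $\cD$. If $\rho\equiv0$, then $j=1$ exactly when
$J\not\equiv0$ in $\cD$.

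If $P$ is a harmonic homogeneous polynomial of degree $m$, the kernel
$\sG(x,y)P(y-x)$ has principal symbol
\[
P(-i\partial_\xi)|\xi|^{-2}=(2i)^m\,m!\,P(\xi)\,|\xi|^{-2-2m}.
\]
At leading order, taking the real part of the kernel replaces $P$ by
$\Re P$. We obtain the following principal symbols, up to non-zero constants
and powers of $|\xi|$.

(a) For even $j$, the map $\delta{\bf a}\mapsto\delta J$, tested against
coclosed forms, has symbol $\rho\,{\rm Id}$ if $j=0$ and
$\Hess\kappa(\xi)|_{\xi^\perp}$ if $j\geq2$. If the latter vanished for all
$\xi$, harmonicity would give
$j(j-1)\kappa(\xi)=\Hess\kappa(\xi)(\xi,\xi)=0$.

(b) For odd $j$, the map $\delta{\bf a}\mapsto\delta\rho$ has symbol
$\nabla\kappa(\xi)|_{\xi^\perp}$. This is not identically zero, because an
odd polynomial is not radial.

(c) For even $j$, the map $\delta V\mapsto\delta\rho$ has symbol
$\kappa(\xi)$.

(d) For odd $j$, the map $\delta V\mapsto\delta J$ has a leading kernel
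proportional to $\nabla_x(\sG\kappa)+2\sG\nabla\kappa$, and symbol
$\nabla(\kappa/|\xi|^j)$. The derivative of $\kappa/|\xi|^j$ along a fixed
vector $w\neq0$ cannot vanish identically, because its limits at the two
ends of a line parallel to $w$ are opposite. So in case (E) the map
$\delta V\mapsto\iota_{\delta J}{\bf B}$ has non-zero symbol.

\emph{Step 4: case (M).}
By (a) and Step 1 with $\Psi=J$, the $p$ admitting a kernel with $J\equiv0$
and even $j$ form a meagre set. If $j$ is odd, then $\rho\equiv0$ in $\cD$,
and we use (b) and Step 1 with $\Psi=\rho$.

\emph{Step 5: case (E).}
Suppose $\rho\equiv0$. Even $j$ is handled by (c) with $\Psi=\rho$. For odd
$j$ put $\mathsf T_{ab}=\sum\pm\Re(\overline{\Pi_au_l}\,\Pi_bu_l)$. The
equation and $\rho\equiv0$ give ${\rm tr}\,\mathsf T=0$ and
$\operatorname{div}\mathsf T=\pm\iota_J{\bf B}$.

Suppose that $\mathsf T(x)\neq0$ at some $x\in\cD$. In the symmetric gauge
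centered at $x$,
\[
\Re\cK(x,y)=-\tfrac12\mathsf T(y-x,y-x)+O(|y-x|^3),
\]
and the symbol of $\sG$ at $x$ is $|\xi|^{-2}+O(|\xi|^{-4})$. Hence
$\delta V\mapsto\delta\rho$ has non-zero symbol of order $-4$, and Step 1
applies with $\Psi=\rho$. If $\mathsf T\equiv0$ in $\cD$, then
$\iota_J{\bf B}\equiv0$ there, and we use (d) with $\Psi=\iota_J{\bf B}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:reg}}
We work in the open set of $p$ where $r\notin\sigma(H)$ and $E_\pm(r)$
exists. An \emph{edge state} is a normalized eigenfunction of some $H(k)$
with eigenvalue $E_\pm(r)$.

The number $\min\sigma(\mp R)=-|E_\pm(r)-r|^{-1}$ is the minimum, over $k$
and unit vectors $U$, of $\mp\langle R[\pi^k]U,U\rangle$. Along any line
$p+t\,\delta p$ it is locally Lipschitz, hence differentiable almost
everywhere. At a point of differentiability, all edge states give the same
value to \eqref{e:FH}.

By elliptic regularity, the oscillation of \eqref{e:FH} over the edge states
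is upper semicontinuous in $p$. It therefore vanishes on a residual set. Let
$\delta p$ run over a countable dense set. We find that, generically, all
edge states have the same current in case (M) and the same density in case
(E). By Proposition~\ref{p:petri} for type (I), the edge is generically
simple and attained on a single coset $k_0+\cL$.

Let $p$ be generic in this sense, and let $E(k,p)$ be the simple eigenvalue
near $k_0$. By \eqref{e:FH} and Proposition~\ref{p:petri} for type (II), the
derivative of $\nabla_kE$ in $p$ is onto $\R^d$. Sard's theorem gives $p'$
arbitrarily close to $p$ for which all critical points near $k_0$ are
non-degenerate. Hence the open set of $p$ for which the edge is simple and
non-degenerate wherever it is attained is dense. Intersecting it with the
previous residual set finishes the proof. \qed

\section{Wells in momentum space}\label{s:wells}
We now start the proof of Theorem~\ref{t:open}.

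\subsection{The weak field model}
Let $\pi$ and $\cL$ correspond to $\theta_0$. Replacing $\pi$ by some
$\pi^{k_0}$, we may assume that the edge is attained at $k=0$. Choose linear
coordinates for $k$ in which $\cL=\Z^d$, and dual coordinates for $\gamma$,
so that $\Gamma\subset2\pi\Q^d$. Put $c_0=-|E-r|^{-1}$ and
\[
f(k;\Theta)=\mp\sum_\gamma e^{ik\cdot\gamma}\pi_\gamma\otimes
b_\gamma(\theta_0+\Theta)-c_0=\sum_\gamma e^{ik\cdot\gamma}\hat f_\gamma(\Theta).
\]
This is a smooth family of bounded self-adjoint operators on
$\C^N\otimes L^2(\cF)$. There are unitaries $U_m$ on $\C^N$ such that
\[
f(k+m;\Theta)=U_m^*f(k;\Theta)U_m\quad(m\in\Z^d),\qquad
f(k;0)\geq c\dist(k,\Z^d)^2.
\]
Zero is a simple isolated eigenvalue of $f_0=f(0;0)$, with unit eigenvector
$u_0$. The lowest eigenvalue of $f(k;0)$ is $e(k)+O(|k|^3)$, where $e$ is a
positive definite quadratic form.

Let $d'=2\lfloor d/2\rfloor$. We write the formulas for odd $d$, with
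$m=(m',m_d)$. For even $d$ one deletes $m_d$ and the parameters $s,\lambda$
introduced below.

The $U_m$ commute up to roots of unity. So there is an antisymmetric matrix
$\Theta_*$ with entries in $2\pi\Q$ such that
$U_m^*U_l^*=e^{-im\cdot\Theta_*l}U_l^*U_m^*$ for $m,l\in\Z^{d'}$. Let $J_0$
be the standard symplectic $d'\times d'$ matrix. Let $\eps\to0$ along
$\eps^{-2}\in2\pi\N$, and put $\Omega=(J_0+\eps^2\Theta_*)^{-1}$.

Let $q=(q_1,\dots,q_{d'})$ be linear combinations of position and momentum
operators in $L^2(\R^{d'/2})$ with $[q_j,q_l]=i\Omega_{jl}$. Fix
$\omega\in\R^{d'}$ with
\begin{equation}\label{e:dioph}
|m\cdot\omega|\geq c|m|^{-d},\qquad0\neq m\in\Z^{d'}.
\end{equation}
For $s\in\R$ and $|\lambda|\leq1$ put $\xi=(q,\,s+\eps\lambda\,\omega\cdot q)$,
and define $\Theta=\Theta(\eps,\lambda)$ by
$i\Theta_{jl}=\eps^2[\xi_j,\xi_l]$. The parameter $\lambda$ is the tilt. We
have $\Theta=O(\eps^2)$ and $\partial_\lambda\Theta=O(\eps^3)$, and
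$\theta_0+\Theta(\eps,0)$ is rational.

The unitaries $S_\gamma=e^{i\eps\gamma\cdot\xi}\otimes\pi_\gamma$ form a
$(\theta_0+\Theta)$-representation. Put
\[
F(s)=\eps^{-2}\sum_\gamma e^{i\eps\gamma\cdot\xi}\otimes\hat f_\gamma(\Theta).
\]
Up to a phase space translation, passing from $S$ to $S^k$ only changes $s$.
By \eqref{e:fell}, the spectrum of $\mp R$ at flux $\theta_0+\Theta$ is
$c_0+\eps^2\bigcup_s\sigma(F(s))$. So Theorem~\ref{t:open} follows if, for
every small $\eps$, we find $\lambda$ and a number $z=O(1)$ such that
\begin{equation}\label{e:goal}
z\notin\sigma(F(s))\ \text{for all }s,\qquad
\inf\sigma(F(s))<z\ \text{for some }s.
\end{equation}
From now on, constants are independent of $\eps,s,\lambda,z$.

Let $Z_{m'}$ be the Weyl translation with $Z_{m'}^*qZ_{m'}=q+m'/\eps$. Then
$Z_mZ_l=e^{i\eps^{-2}m\cdot\Omega^{-1}l}Z_lZ_m$ for $m,l\in\Z^{d'}$. By the
choice of $\Omega$, the operators $Z_{m'}\otimes U_{m'}^*$ commute. After a
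change of phases they form a representation $\cT_{m'}$ of $\Z^{d'}$. With
$\cT_m=U^*_{(0,m_d)}\cT_{m'}$ we have
\begin{equation}\label{e:cov}
\cT_m^*F(s)\cT_m=F(s_m),\qquad s_m=s+\lambda\,\omega\cdot m'-m_d/\eps.
\end{equation}

\subsection{A lower bound}
Let $f_j$ and $f_{jl}$ be the $k$-derivatives of $f$ at $(0;0)$, and put
$f_*=\eps^{-2}\partial_\Theta f(0;0)\Theta(\eps,0)$. Note that
$\langle f_ju_0,u_0\rangle=0$. Let $f_0^{-1}$ be the reduced inverse, and put
$\xi^0=(q,s)$. By second order perturbation theory, the operator
\[
\sA(s)=\sum_{j,l}\langle(\tfrac12f_{jl}-f_jf_0^{-1}f_l)u_0,u_0\rangle
\,\xi^0_j\xi^0_l+\langle f_*u_0,u_0\rangle
\]
is the Weyl quantization of $e(q,s)$ plus a bounded constant. It is a
harmonic oscillator. Its lowest eigenvalue is $\mu+\nu s^2$, where $\nu>0$
and $\mu=O(1)$, and it has a normalized Gaussian ground state $\phi_s$,
smooth in $s$. Fix $\delta>0$ such that the next eigenvalue is higher by at
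least $\delta$.

Choose a real $\chi\in C_c^\infty(\R)$ with $\chi^2\leq\delta$, and with
$\chi^2=\delta$ where $\nu s^2\leq\delta$. For even $d$ take
$\chi^2=\delta$. Then
\begin{equation}\label{e:osc}
\sA(s)+\chi(s)^2\langle\cdot,\phi_s\rangle\phi_s\geq\mu+\delta.
\end{equation}
Put $\Phi(s)=\phi_s\otimes u_0$. Define $W=W(s)$ on the standard basis
$({\bf e}_m)$ of $\ell^2(\Z^d)$, and then $F_+$, by
\[
W{\bf e}_m=\chi(s_m)\cT_m\Phi(s_m),\qquad F_+(s)=F(s)+WW^*.
\]
The vector $W{\bf e}_m$ is a Gaussian centered near $q=m'/\eps$, and for each
$m'$ it is non-zero for at most one $m_d$. Hence $WW^*$ and its iterated
commutators with $q$ are uniformly bounded. The operator $F_+$ also satisfies
\eqref{e:cov}.

\begin{lem}\label{l:lower}
$F_+(s)\geq\mu+\delta-o(1)$ as $\eps\to0$, uniformly in $s$ and $\lambda$.
\end{lem}

\begin{proof}
For $\zeta\in\R^{d'}$ let $\cN_\zeta=1+|q-\zeta|^2$. We first prove that, as
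quadratic forms,
\begin{equation}\label{e:local}
F_+\geq\mu+\delta-C\eps^{1/10}\cN_\zeta^2\qquad\text{for every }\zeta.
\end{equation}
Put $\xi_\zeta=(\zeta,s+\eps\lambda\,\omega\cdot\zeta)\in\R^d$. All Taylor
expansions below are made termwise in the series for $F$, by the spectral
theorem.

Suppose that $\dist(\xi_\zeta,\eps^{-1}\Z^d)\geq\eps^{-1/10}$. With
$k=\eps\xi_\zeta$ and $\ell=\xi-\xi_\zeta$,
\[
F\geq\eps^{-2}f(k;0)+\eps^{-1}\sum_j\partial_jf(k;0)\,\ell_j-C\cN_\zeta.
\]
Since $f(\cdot\,;0)\geq0$, we have $f(k;0)+x\,\partial_jf(k;0)+Cx^2\geq0$ for
all real $x$. Substitute $x=2d\eps\ell_j$ and sum over $j$. This gives
\[
F\geq\tfrac12\eps^{-2}f(k;0)-C\cN_\zeta\geq c\eps^{-1/5}-C\cN_\zeta
\geq\tfrac c2\eps^{-1/5}-C'\eps^{1/5}\cN_\zeta^2,
\]
which implies \eqref{e:local}.

Otherwise, by \eqref{e:cov}, we may assume $|\xi_\zeta|\leq\eps^{-1/10}$. Put
$\cN=1+s^2+|q|^2$, $\Lambda_1=\sum f_j\xi_j$ and
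$\Lambda_2=\frac12\sum f_{jl}\xi_j\xi_l+f_*$. Then
\begin{equation}\label{e:taylor}
F=\eps^{-2}f_0+\eps^{-1}\Lambda_1+\Lambda_2+O(\eps\cN^2)
\end{equation}
in the sense of forms. Decompose $v=v_\parallel+v_\perp$, where
$v_\parallel=v_0\otimes u_0$ and $v_\perp$ takes values in $u_0^\perp$. We
have $\langle\Lambda_1v_\parallel,v_\parallel\rangle=0$ and
$|\langle\Lambda_1v_\perp,v_\perp\rangle|\leq C\|v_\perp\|^{3/2}\|\cN v\|^{1/2}$.
Therefore
\begin{multline*}
\langle Fv,v\rangle\geq\eps^{-2}\langle f_0v_\perp,v_\perp\rangle
+2\eps^{-1}\Re\langle\Lambda_1v_\parallel,v_\perp\rangle
+\langle\Lambda_2v_\parallel,v_\parallel\rangle\\
-C\eps^{1/2}\bigl(\eps^{-2}\|v_\perp\|^2+\|\cN v\|^2\bigr).
\end{multline*}
Complete the square using the fraction $1-C'\eps^{1/2}$ of the first term.
For large $C'$ this yields
\[
\langle Fv,v\rangle\geq\langle\sA(s)v_0,v_0\rangle
+\eps^{-3/2}\|v_\perp\|^2-C\eps^{1/2}\|\cN v\|^2.
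\]
Now use \eqref{e:osc}, the bound
$\langle WW^*v,v\rangle\geq\chi(s)^2|\langle v_0,\phi_s\rangle|^2$, and
$\|\cN v\|\leq C\eps^{-1/5}\|\cN_\zeta v\|$. This proves \eqref{e:local}.

It remains to average over $\zeta$. After a uniformly bounded linear change,
$q=(x,D_x)$. Let $g_L$ be the $L^2$-normalized real Gaussian of width
$L\geq1$, and put $Y_\zeta=g_L(D_x-\zeta_2)g_L(x-\zeta_1)$. Plancherel's
formula, applied twice, gives
\[
\int Y_\zeta^*KY_\zeta\,d\zeta=\int e^{i\eta\cdot q}Ke^{-i\eta\cdot q}\,dP_L(\eta)
\]
for bounded $K$, where $P_L$ is a centered Gaussian probability measure of
width $O(1/L)$. The same computation gives
$\int Y_\zeta^*\cN_\zeta^2Y_\zeta\,d\zeta\leq CL^4$. The double commutators
of $F_+$ with $q$ are uniformly bounded, so for $K=F_+$ the average equals
$F_++O(L^{-2})$. Hence
$F_+\geq\mu+\delta-C\eps^{1/10}L^4-CL^{-2}$. Take $L=\eps^{-1/60}$.
\end{proof}

\subsection{The interaction matrix}
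Let $z\in[\mu-\delta,\mu+\delta/2]$. By Lemma~\ref{l:lower},
$G=(F_+(s)-z)^{-1}$ is positive and uniformly bounded. Put
\[
\cE(s)=1-W^*GW\qquad\text{on }\ell^2(\Z^d).
\]
By the Birman--Schwinger principle, $F(s)-z$ is invertible, injective or
non-negative if and only if $\cE(s)$ is.

\begin{lem}\label{l:matrix}
The entries $\langle GW{\bf e}_0,W{\bf e}_m\rangle$, and each of their
derivatives in $(s,\lambda,z)$, are $O((1+|m'|/\eps)^{-\infty})$. Moreover
\begin{equation}\label{e:diag}
\langle\cE(s){\bf e}_0,{\bf e}_0\rangle=P_0(s,z)+O(\eps),\qquad
P_0=\frac{\mu+\nu s^2-z}{\mu+\nu s^2+\chi(s)^2-z}.
\end{equation}
\end{lem}

\begin{proof}
Let $\partial$ stand for $\partial_s$ or $i[q_j,\cdot]$. All derivatives
$\partial^\alpha F$ with $|\alpha|\geq2$ are uniformly bounded. By
Lemma~\ref{l:lower}, $F\geq-C$ along the flow generated by $\partial$.
Taylor's formula then gives $\pm\partial F\leq F+C$. Thus
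$G^{1/2}(\partial^\alpha F_+)G^{1/2}$ is uniformly bounded for all
$|\alpha|\geq1$.

Next,
\[
\partial_\lambda F=\tfrac\eps2\bigl((\omega\cdot q)\,\partial_sF
+\partial_sF\,(\omega\cdot q)\bigr)+F_1,
\]
where $F_1$ comes from $\partial_\lambda\Theta=O(\eps^3)$ and is bounded with
all its derivatives. In $WW^*$, a $\lambda$-derivative produces the factor
$\omega\cdot m'$, and we write $m'=\eps q-\eps(q-m'/\eps)$. Higher
$\lambda$-derivatives are treated in the same way.

Now differentiate the resolvent and commute all factors $q$ to the left.
Every derivative of $G$ in $(s,\lambda,z)$ becomes a finite sum of terms
$q^\alpha K$, where $K$ and its iterated commutators with $q$ are uniformly
bounded. Such operators are uniformly continuous on the Schwartz space. Since
$W{\bf e}_m$ is centered near $m'/\eps$, the first assertion follows.

For $s\in\operatorname{supp}\chi$ put
$\Psi=\Phi-\eps f_0^{-1}\Lambda_1\Phi+\eps^2\Phi_2$. Here $\Phi_2$ is chosen
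so that $f_0\Phi_2$ cancels the $u_0^\perp$-component of
$(\Lambda_2-\Lambda_1f_0^{-1}\Lambda_1)\Phi$. On bounded sets of Schwartz
vectors, \eqref{e:taylor} holds with a remainder $O(\eps)$ in norm. Hence
\[
(F_+-z)\Psi=(\mu+\nu s^2+\chi(s)^2-z)\Phi+O(\eps).
\]
Applying $G$ gives \eqref{e:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open} for even $d$]
Take $z=\mu+\delta/2$, so that $P_0=-1$. By Lemma~\ref{l:matrix} and
\eqref{e:cov}, $\cE=-1+O(\eps)$ in norm. This gives \eqref{e:goal}.
\end{proof}

\section{Opening a gap in odd dimension}\label{s:odd}
Let $d$ be odd and $0\leq\lambda\leq\eps$.

\subsection{The effective symbol}
An entry of $\cE(s)$ between sites $m,l$ with $m_d\neq l_d$ vanishes unless
$|m'-l'|\geq c/(\eps\lambda)$. By Lemma~\ref{l:matrix} and \eqref{e:cov},
\begin{equation}\label{e:slices}
\cE(s)=\bigoplus_{m_d\in\Z}\cE'(s-m_d/\eps)+O(\lambda^\infty),
\end{equation}
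with no remainder if $\lambda=0$. Here $\cE'(s)$ is the block $m_d=0$, acting
on $\ell^2(\Z^{d'})$. Since $\cT_{m'}$ is a representation, the entry of
$1-\cE'(s)$ in row $l+m$ and column $l$ has the form
$t_m(s+\lambda\omega\cdot(l+m/2))$. Define the real function
\[
P(y,s;\lambda,z)=1-\sum_{m\in\Z^{d'}}t_m(s)e^{im\cdot y},\qquad
y\in\mathbb T^{d'}=(\R/2\pi\Z)^{d'}.
\]

Call a function \emph{admissible} if all its derivatives are uniformly
bounded, and those involving $y$ are $O(\eps^\infty)$. This class is stable
under smooth operations and under the implicit function theorem. By
Lemma~\ref{l:matrix}, $P$ is admissible and, by interpolation, $P-P_0\to0$ in
every $C^k$ norm as $\eps\to0$. Also $1-P$ is supported in a fixed bounded
interval in $s$.

For $\lambda=0$, the operator $\cE'(s)$ is equivalent to multiplication by
$P(\cdot,s)$. For $\lambda>0$, change $s$ to $s+\lambda\omega\cdot l$ and
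take Fourier transforms in $s$ and $l$. This gives
\begin{equation}\label{e:dual}
\int^\oplus\cE'(s)\,ds\ \cong\ \int^\oplus\Op_y(P)\,dy,\qquad
\Op_y(P)=P^w(y+\omega t,\lambda D_t),
\end{equation}
where $\Op_y(P)$ is the Weyl quantization in $L^2(\R_t)$.

At $\lambda=0$ the equations $P=\partial_sP=0$ have an admissible solution
$(s,z)=(s_0(y),w_0(y))$ near $(0,\mu)$, and
\begin{equation}\label{e:ell}
P(y,s;0,w_0(y))\geq c\,\frac{(s-s_0(y))^2}{1+s^2}.
\end{equation}

\begin{lem}\label{l:nonconst}
For every small $\eps$, the function $w_0$ is not constant.
\end{lem}

\begin{proof}
Suppose that $w_0\equiv z_0$. By \eqref{e:ell}, $F(s)\geq z_0$ for all $s$,
and $z_0\in\sigma(F(s_0(y)))$ for all $y$. So $z_0$ corresponds to the edge
$E_\pm(r)$ at the rational flux $\theta_1=\theta_0+\Theta(\eps,0)$. This edge
is regular by hypothesis.

Let $\gamma\in\Gamma_{\theta_0}\cap\Gamma_{\theta_1}$, and let $c_\gamma$ be
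the scalar representing $\gamma$ in the Bloch fiber where that edge is
attained. By regularity, there is $c_1>0$, depending on $\eps$ and $\gamma$,
such that
\[
\mp R[S]-c_0-\eps^2z_0\geq c_1(S_\gamma-c_\gamma)^*(S_\gamma-c_\gamma)
\]
when $S$ is any Bloch fiber at flux $\theta_1$. By \eqref{e:fell}, the
inequality holds for every $\theta_1$-representation $S$. We apply it to the
one defining $F(s)$.

Take $\gamma\neq0$ on the last coordinate axis. Then $S_\gamma$ is a fixed
scalar times $e^{i\eps\gamma_ds}$, so $e^{i\eps\gamma_ds_0(y)}$ is constant.
Thus $s_0$ is constant and $\cE'(s_0)=0$. It follows that $F(s_0)-z_0$ has a
non-zero kernel. Now take $\gamma\neq0$ on the first axis. The inequality
shows that this kernel consists of eigenvectors of $e^{i\eps\gamma_1q_1}$,
which has none.
\end{proof}

We next remove $s_0$. Write $1-P=\int K(y,\tau)e^{-is\tau}\,d\tau$, where $K$
is a Schwartz function of $\tau$. Then
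\[
\Op_y(P)u(t)=u(t)-\int K\bigl(y+\omega(t-\lambda\tau/2),\tau\bigr)
u(t-\lambda\tau)\,d\tau.
\]
Conjugation by $\exp(i\lambda^{-1}\int_0^ts_0(y+\omega t')\,dt')$ turns this
into $\Op_y(\tilde P)$, where $K(y,\tau)$ is replaced by
\[
K(y,\tau)\exp\Bigl(-i\tau\int_{-1/2}^{1/2}s_0(y+x\lambda\tau\omega)\,dx\Bigr).
\]
Thus $\tilde P$ is real and admissible, down to $\lambda=0$, where it equals
$P(y,s+s_0(y))$.

Define $w(y,\lambda)$ by $\tilde P(y,0;\lambda,w)=0$ and $w(y,0)=w_0(y)$. At
the point $(y,0;\lambda,w)$ put
\[
\alpha=\tfrac12\partial_s^2\tilde P,\qquad\varrho=-\partial_z\tilde P,\qquad
\lambda\beta=\partial_s\tilde P.
\]
The functions $w,\alpha,\varrho,\beta$ of $(y,\lambda)$ are admissible, and
$\alpha,\varrho\geq c$. We will compare $\Op_y(\tilde P)$ with
\begin{align*}
\sL&=\Op_y\bigl(\alpha s^2+\lambda\beta s+\varrho(w-z)\bigr)\\
&=\lambda^2\bigl((D_t+b)\alpha(D_t+b)+V_0\bigr)+\varrho(w-z).
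\end{align*}
Here $b=\beta/(2\alpha)$ and
$V_0=-\frac14(\omega\cdot\nabla)^2\alpha-\alpha b^2$, and all coefficients
are evaluated at $y+\omega t$.

\subsection{Choice of the tilt}
We apply the Liouville transformation to $\sL$. Let
$v=(\varrho/\alpha)^{1/2}$, and let $\bar v$ be its mean over the torus. By
\eqref{e:dioph}, the equation $\omega\cdot\nabla\psi=v/\bar v-1$ has a
solution $\psi$ of mean zero, which is $O(\eps^\infty)$ in $C^\infty$. So
$Y(y)=y+\psi(y)\omega$ is a diffeomorphism of the torus. In the variable $t'$
with $dt'/dt=v/\bar v$, we have $Y(y+\omega t)=Y(y)+\omega t'$.

The substitution $u=e^{-i\int b\,dt}(\alpha\varrho)^{-1/4}\tilde u(t')$
transforms $\varrho^{-1}\sL$, acting in $L^2(\varrho\,dt)$, into
\begin{equation}\label{e:liouville}
(\lambda/\bar v)^2\bigl(D_{t'}^2+Q(Y(y)+\omega t')\bigr)+z_1-z.
\end{equation}
The constant $z_1$ and the function $Q$ of mean zero are defined by
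\begin{equation}\label{e:Q}
(\lambda/\bar v)^2\,Q\circ Y+z_1=w+\lambda^2V_1,
\end{equation}
where
$V_1=V_0/\varrho+(\alpha\varrho)^{-1/4}(v^{-1}\omega\cdot\nabla)^2(\alpha\varrho)^{1/4}$
is admissible. Hence $\lambda^2Q=O(\eps^\infty)$ in every $C^k$ norm.

Let $g(\lambda)=\max_m|\hat Q(m)|$. This is continuous on $(0,\eps]$, and
$g(\eps)=O(\eps^\infty)$. By Lemma~\ref{l:nonconst}, $\lambda^2Q$ has a
non-zero limit as $\lambda\to0$ with $\eps$ fixed, so $g(\lambda)\to\infty$.
We can therefore fix $\lambda\in(0,\eps)$ such that
\[
g(\lambda)=\lambda^{1/2}=:g.
\]
Then $|\hat Q(m)|\leq\min(g,C_k\lambda^{-2}|m|^{-k})$ for every $k$. It
follows that $Q$ is uniformly bounded in every $C^k$ norm.

Put $N_0=\lambda^{-1/(200d)}$. The maximum $g$ is attained at some $m_0$ with
$0<|m_0|\leq N_0$. Replacing $m_0$ by $-m_0$ if necessary, we have
$\tau_0=m_0\cdot\omega/2>0$. By \eqref{e:dioph},
$cN_0^{-d}\leq\tau_0\leq CN_0$. We choose
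\[
z=z_1+(\lambda\tau_0/\bar v)^2,\qquad\eta=\lambda^{19/20}.
\]
By \eqref{e:Q},
\begin{equation}\label{e:zw}
\|z-w\|_{C^k}\leq C_k\eta^2\qquad\text{for every }k.
\end{equation}
In particular, $z=\mu+o(1)$.

\begin{lem}\label{l:bragg}
$\|\sL u\|\geq c\lambda^{5/2}\|u\|$ for all $u\in H^2(\R)$ and all $y$.
\end{lem}

\begin{proof}
This is the first order gap at half of a frequency; compare \cite{MP}. By
\eqref{e:liouville}, it suffices to bound the inverse of $D^2+Q-\tau_0^2$ by
$C/g$. Truncating $Q$ to $|m|\leq N_0$ changes it by $O(\lambda^\infty)$.
After the truncation, $\|Q\|_\infty\leq CN_0^dg$.

Take $\varkappa=cN_0^{-d}$ such that $|m\cdot\omega|>4\varkappa$ for
$0<|m|\leq2N_0$. Then $\tau_0>2\varkappa$. Consider the spectral subspace of
$D$ where $||D|-\tau_0|\leq\varkappa$. Only the modes $\pm m_0$ of $Q$
survive compression to this subspace. So the compression of
$D^2+Q-\tau_0^2$ is a direct integral, over $|x|\leq\varkappa$, of matrices
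\[
\begin{pmatrix}x^2+2\tau_0x&a\\ \bar a&x^2-2\tau_0x\end{pmatrix},\qquad|a|=g.
\]
Their eigenvalues $x^2\pm(4\tau_0^2x^2+g^2)^{1/2}$ have modulus at least
$g/2$.

On the complementary subspace,
$|D^2-\tau_0^2|\geq2\varkappa^2\gg\|Q\|_\infty$. The correction in the Schur
complement is thus $O(\|Q\|_\infty^2\varkappa^{-2})=O(N_0^{4d}g^2)=o(g)$, and
the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:open} for odd $d$}
Write $\tilde{\mathsf P}=\Op_y(\tilde P)$. By a bounded symbol we mean a
function of $(y,s)$ with uniformly bounded derivatives of all orders. We use
the composition formula and the Calder\'on--Vaillancourt theorem, with
semiclassical parameter $\lambda$.

By Taylor's formula, the symbols of $\tilde{\mathsf P}$ and $\sL$ differ by
\[
s^3r_3+(z-w)s\,r_1+(z-w)^2r_0
\]
with bounded symbols $r_j$. In view of \eqref{e:zw},
\begin{equation}\label{e:compare}
\|(\tilde{\mathsf P}-\sL)u\|\leq C\sum_{j=0}^3\eta^{3-j}\|(\lambda D)^ju\|.
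\end{equation}

Let $\Sigma$ denote both the function $s/(1+s^2)^{1/2}$ and its quantization.
We have $\tilde P(y,s;\lambda,w)=a_2\Sigma^2+\lambda\beta\Sigma$ with a
bounded symbol $a_2$. By \eqref{e:ell}, $a_2\geq c$ for $\lambda=0$, hence
for all small $\lambda$. Using \eqref{e:zw} again, we get
\[
\tilde{\mathsf P}=A_2\Sigma^2+\lambda A_1\Sigma+\eta^2A_0.
\]
Here the $A_j$ and $A_2^{-1}$ are uniformly bounded, and their commutators
with $\Sigma$ are $O(\lambda)$.

We claim that
\begin{equation}\label{e:inv}
\|\tilde{\mathsf P}u\|\geq\lambda^3\|u\|\qquad\text{for all }u\text{ and }y.
\end{equation}
Suppose that $\|u\|=1$ and $\|\tilde{\mathsf P}u\|<\lambda^3$. Then
\[
\Sigma^2u=A_2^{-1}\bigl(\tilde{\mathsf P}u-\lambda A_1\Sigma u-\eta^2A_0u\bigr).
\]
Since $\|\Sigma u\|^2\leq\|\Sigma^2u\|$, this gives
$\|\Sigma^ju\|\leq C\eta^j$ for $j=1,2$. Applying $\Sigma$ to the same
identity gives the bound for $j=3$.

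Put $u_1=1_{[-1,1]}(\lambda D)u$. Then $\|u-u_1\|\leq C\eta^3$, and
$\|(\lambda D)^ju_1\|\leq C\eta^j$ for $j\leq3$. By \eqref{e:compare},
$\|\sL u_1\|\leq C\eta^3=C\lambda^{57/20}$. This contradicts
Lemma~\ref{l:bragg} and proves \eqref{e:inv}.

By \eqref{e:inv}, \eqref{e:dual}, norm continuity in $s$ and
\eqref{e:slices}, the operator $\cE(s)$ is invertible for every $s$. This is
the first half of \eqref{e:goal}.

For the second half, let $u$ correspond under the Liouville transformation to
$\tilde u(t')=\tilde u_0(t'/T)$, with $0\neq\tilde u_0\in C_c^\infty(\R)$ and
$T$ large. Since $Q$ has mean zero, \eqref{e:liouville} gives
\[
\langle\sL u,u\rangle\leq-c\lambda^2\tau_0^2\|u\|^2
\leq-c'\lambda^{201/100}\|u\|^2.
\]
Also $\|D^ju\|\leq C\|u\|$ for $j\leq3$. By \eqref{e:compare},
$\inf\sigma(\tilde{\mathsf P})\leq-c\lambda^{201/100}$ for every $y$. By
\eqref{e:dual} and \eqref{e:slices}, some $\cE(s)$ is not non-negative. For
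that $s$ we have $\inf\sigma(F(s))<z$, and \eqref{e:goal} is proved. \qed

\end{document}
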